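\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\PP}{\mathcal P}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\title[The antimonotonicity conjecture]
{Periodic orbits of real cubic maps:\\ the antimonotonicity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dawson, Grebogi, Yorke, Kan and Ko\c{c}ak conjectured in 1992 that a smooth
one-parameter family of interval maps must both create and annihilate periodic
orbits if two independent critical points lie inside a chaotic attractor.
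We disprove this. Through every real cubic map whose critical points have
finite disjoint orbits and lie inside such an attractor, there passes an
embedded $C^\infty$ curve of cubic maps along which both critical points
bifurcate, no analytic relation holds, and no periodic orbit is annihilated.

We also show that, for a dense subset of these maps, the conclusion of the
conjecture holds for every real-analytic family in which both critical points
bifurcate. No genericity or transversality of the family is assumed.
\end{abstract}

\maketitle

\section{History of the problem and statement of results}\label{sec:intro}

In the quadratic family $ax(1-x)$, a periodic orbit that has appeared never
disappears as $a$ increases; see \cite{MTh, MS}. Monotonicity theorems are now
available for various other unimodal families \cite{LSS}, most recently for
$|x|^\ell+c$ with any real $\ell>1$ \cite{Sm}. For dissipative diffeomorphisms
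of the plane the situation is the opposite. Kan, Ko\c{c}ak and Yorke
\cite{KKY} proved that orbits are both created and annihilated near every
non-degenerate homoclinic tangency, and called this {\em antimonotonicity}.

Dawson, Grebogi, Yorke, Kan and Ko\c{c}ak \cite{DGYKK} conjectured that a second
critical point produces the same effect in dimension one. In the form recorded
by Milnor and Tresser \cite[Appendix~C]{MT}, their {\em Antimonotonicity
Conjecture} says that a smooth one-parameter family has antimonotone
parameters whenever two critical points with disjoint orbits lie in the
interior of a chaotic attractor. A geometric mechanism for this was proposed in
\cite{DGK}. Related rigorous work includes the connectedness of the level sets
of entropy \cite{MT, BS1}, and the fact that entropy need not be monotone in a
single critical value \cite{BS2}.

The conjecture is meant for independent critical points. One has to exclude,
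for instance, families in which one critical orbit is frozen, and the odd cubic
maps, which reduce to a unimodal family. We shall use a strong form of
independence that excludes all such examples.

Fix a sign, and let $\PP$ be the half-plane of maps
\[
f(x)=\pm(x^3-3a^2x)+b,\qquad a>0,\quad b\in\mathbb R.
\]
Denote the critical points, in either order, by $c_1,c_2$, and put $v_i=f(c_i)$.
When both critical orbits are bounded, the real points with bounded orbit form
an interval $I=I(f)$.

\begin{Def}
Let $(f_t)$ be a family in $\PP$ and let $t<t'$. An orbit is {\em annihilated}
in $[t,t']$ if some hyperbolic periodic point of $f_t$ cannot be continued over
$[t,t']$ as a continuous branch of periodic points of the same least period.
An orbit is {\em created} in $[t,t']$ if the same holds for a hyperbolic
periodic point of $f_{t'}$. The family is {\em antimonotone} at $0$ if both
happen in every neighbourhood of $0$.

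The point $c_i$ is {\em active} at $0$ if its itinerary is not constant on any
neighbourhood of $0$. The critical points are {\em independent} at $0$ if both
are active and no non-zero real-analytic function defined near $f_0$ in $\PP$
vanishes at $f_t$ for all small $t$.
\end{Def}

\begin{Def}
A map $f_0\in\PP$ is {\em admissible} if its critical points are strictly
preperiodic, have disjoint orbits, and lie in the interior of a cycle of
intervals $A\subset\operatorname{int}I$ on which $f_0$ is topologically
transitive.
\end{Def}

Such an $A$ is a chaotic attractor in the usual sense: it attracts almost every
point of $I$ and supports an absolutely continuous invariant measure of positive
entropy \cite{Mis}.

\begin{example}\label{ex}
The map $f(x)=-Bx(x-1)^2$ is affinely conjugate to a map in our normal form. Its
critical point $1$ is sent to the fixed point $0$. For $B\in[2.20,2.21]$ it has
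a 2-cycle $x\approx-0.20$, $y\approx0.62$, and $f^3(\frac13)-x$ changes sign on
this interval. At a zero, put $m=f(\frac13)$. The points
\[
m<x<0<\tfrac13<y<1<f(m)
\]
define a Markov partition of $[m,f(m)]$ with an irreducible transition matrix,
and the map is admissible.
\end{example}

Our main result is that the conjecture is false.

\begin{thm}\label{thm:main}
Through every admissible map $f_0$ there passes an embedded $C^\infty$ curve
$(f_t)_{|t|\le t_0}$ in $\PP$, with nowhere vanishing velocity, such that the
critical points are independent at $0$ and no orbit is annihilated in any
subinterval of $[-t_0,t_0]$.
\end{thm}

Let $\Gamma_i\subset\PP$ be the analytic arc through $f_0$ on which the
preperiodic relation of $c_i$ persists. The curve in Theorem~\ref{thm:main} has
contact of infinite order with $\Gamma_2$. Our second result shows that in
general this cannot be avoided. Let $\mu_i$ be the multiplier of the cycle on
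which $c_i$ lands. We call $f_0$ {\em non-resonant} if
$\log|\mu_1|/\log|\mu_2|$ is irrational.

\begin{thm}\label{thm:finite}
Let $f_0$ be admissible and non-resonant. Every $C^\infty$ family through $f_0$
that has contact of finite order with both $\Gamma_1$ and $\Gamma_2$ is
antimonotone at $0$.
\end{thm}

\begin{cor}\label{cor}
A real-analytic family with non-zero velocity at a non-resonant admissible map
$f_0$ is antimonotone at $0$ if and only if both critical points are active.
\end{cor}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, and
Theorem~\ref{thm:finite} with its corollary in Section~\ref{sec:finite}. In
Section~\ref{sec:dense} we show, by a 3-adic argument, that the non-resonant
maps are dense among the admissible ones.

\section{Proof of the main theorem}\label{sec:main}

The curve will be a staircase. On each step $c_2$ is preperiodic and only $c_1$
bifurcates. We pass to the next step inside a window in which $c_1$ is attracted
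to a cycle. The point of the proof is that this passage can be made smoothly,
and with an arbitrarily small slope, without reversing any bifurcation of $c_2$.

Put $\omega_i=1$ if $c_i$ is a maximum and $\omega_i=-1$ if it is a minimum.
Orient $\PP$ by the coordinates $(\omega_1v_1,\omega_2v_2)$. Suppose that
$g\in\PP$ has finite disjoint critical orbits. For $f$ near $g$, let $y_i(f)$ be
the continuation of $v_i(g)$: as a preimage of $c_i$ if $c_i$ is periodic for
$g$, and as a preperiodic point otherwise. Put $\Delta_i=\omega_i(v_i-y_i)$. We
need the cubic case of positively oriented transversality.

\begin{thm}[Levin, Shen and van Strien \cite{LSS}]\label{thm:lss}
At $g$ we have $d\Delta_1\wedge d\Delta_2>0$.
\end{thm}

We also use two standard consequences of quasiconformal deformation, for which
see \cite{Be, Mil}. Here the parameters $a,b$ may be complex.
\begin{itemize}
\item[(Q1)] If $g$ has an attracting cycle of multiplier $\la_0\ne0$, there is a
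holomorphic family $g_\la$ of quasiconformal conjugates of $g$, defined near
$\la_0$, in which this cycle has multiplier $\la$ and $g_{\la_0}=g$.
\item[(Q2)] On a hyperbolic component of maps with two attracting cycles, the
two multipliers define a biholomorphism onto $\mathbb D^2$.
\end{itemize}
Every attracting cycle attracts a critical point. We write $\la_i$ for the
multiplier of a cycle that attracts $c_i$.

\begin{lemma}\label{lem:sign}
If $c_i$ is periodic for a map $g$ as above, then $d\la_i$ is a negative multiple
of $d\Delta_i$ at $g$. At every map in $\PP$ with two attracting cycles,
$d\la_1\wedge d\la_2>0$.
\end{lemma}

\begin{proof}
Let $q$ be the period and $D=(g^{q-1})'(v_i)$. To first order the continued
periodic point is $c_i+D(v_i-y_i)$, so its multiplier is
$D^2g''(c_i)(v_i-y_i)$. The sign of $g''(c_i)$ is $-\omega_i$, which gives the
first claim.

By (Q2) and symmetry under complex conjugation, the real part of the component
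is parametrized by $(\la_1,\la_2)\in(-1,1)^2$. It lies in $\PP$, because the
critical points remain distinct. The form $d\la_1\wedge d\la_2$ does not vanish
there. It is positive at $(0,0)$, by the first claim and Theorem~\ref{thm:lss}.
\end{proof}

From now on $f_0$ is admissible. All its cycles repel, and it has no wandering
intervals \cite{MS}. Hence every interval in $I$ eventually covers a critical
point, and then, by transitivity, any given interior point of $A$. In
particular, the preimages of each critical point are dense in $I$. So are the
preperiodic points whose orbits avoid $c_1$ and $c_2$, which we call
{\em regular}.

Fix $l$ and $P$ such that $p_i=f_0^l(v_i)$ is fixed by $f_0^P$ with multiplier
$\nu_i>1$, for $i=1,2$. These fixed points persist for $f$ near $f_0$. Let
$L_i$ be the linearizing map:
\[
L_i(0)=p_i,\qquad L_i'(0)=\pm1,\qquad L_i(\nu_iz)=f^P(L_i(z)).
\]
Then $z_i=L_i^{-1}\circ f^l$ is a coordinate near $v_i$. Choose the sign so that
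$z_i\circ f$ has a maximum at $c_i$, and put $u_i=z_i(v_i)$. There is a
coordinate $X_i$ centred at $c_i$ with $z_i\circ f=u_i-X_i^2$. Thus
\begin{equation}\label{eq:lin}
f^{1+l+nP}=L_i\bigl(\nu_i^n(u_i-X_i^2)\bigr)\quad\text{near }c_i,\qquad n\ge0.
\end{equation}
All these objects depend analytically on $f$. Since $u_i$ is a positive
multiple of $\Delta_i$, the pair $(u_1,u_2)$ is a positively oriented chart of
$\PP$ at $f_0$, in which $\Gamma_i=\{u_i=0\}$.

Choose small $\xi^-<0<\xi^+$ such that the points $L_2(\xi^\pm)$ are regular
preperiodic points of $f_0$, and continue $\xi^\pm$ analytically in $f$. For
large $j$, the equation
\begin{equation}\label{eq:leaf}
u_2=\xi^\pm\nu_2^{-j}
\end{equation}
defines a graph $u_2=\varphi_j^\pm(u_1)$. The functions $\varphi_j^\pm$ are
holomorphic on a fixed disc and tend uniformly to $0$. We call these graphs,
together with $\Gamma_2$, the {\em leaves} of $c_2$. On each leaf $c_2$ lands on
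a repelling cycle without meeting a critical point. Distinct leaves with the
same sign are disjoint even over $\mathbb C$, since $|\nu_2|>1$.

Define the leaves of $c_1$ in the same way. Fix one on each side of $\Gamma_1$,
and cut off the real leaves of $c_2$ where they meet these two. At both ends of
each resulting arc all cycles repel.

\begin{lemma}\label{lem:leaf}
Along a real leaf of $c_2$, the multiplier of any attracting cycle has negative
derivative with respect to $u_1$.
\end{lemma}

\begin{proof}
The cycle attracts $c_1$. Where its multiplier vanishes, the claim follows from
Theorem~\ref{thm:lss} and Lemma~\ref{lem:sign}, because $\Delta_2$ is a positive
multiple of $u_2-\varphi(u_1)$ for the leaf $u_2=\varphi(u_1)$.

Elsewhere the derivative is non-zero, because the deformation (Q1) stays in the
complex leaf. So the multiplier is strictly monotone on a maximal interval on
which the cycle attracts. This interval does not reach the ends of the leaf.
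The multiplier therefore runs through all of $(-1,1)$, and the sign of its
derivative is the sign at its zero.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop:join}
Suppose that $c_1$ is periodic at the point $g=(s,0)$ of $\Gamma_2$. Let $T$ be
a closed interval with $s$ in its interior, and let $n\ge1$. If
$\varphi<\psi$ are leaves with the same sign and sufficiently large indices,
there is a $C^\infty$ function $\Phi$ on $T$ with the following properties.
\begin{enumerate}
\item $\|\Phi\|_{C^n}\le1/n$.
\item $\Phi$ is analytic on an open interval whose closure lies in
$\operatorname{int}T$. It equals $\varphi$ to the left of this interval and
$\psi$ to the right.
\item Along the graph of $\Phi$, the multiplier of every attracting cycle
decreases.
\item At some point of the graph, $c_1$ is periodic.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\tau=-\la_1$. By Lemma~\ref{lem:leaf}, $(\tau,u_2)$ is a holomorphic chart
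on a neighbourhood $V$ of $g$, and it is positively oriented on the real part.
Take $V$ so small that $c_1$ is attracted to the continued cycle throughout
$V$. Regard $\varphi$ and $\psi$ as functions of $\tau$, and put
\[
W=\frac{u_2-\varphi(\tau)}{\psi(\tau)-\varphi(\tau)}.
\]

Let $r>0$ be small and the indices large. Consider a real map $f$ with
$|\tau|\le r/2$ and $0<W<1$ that has a second attracting cycle. By (Q2), the
level curve of $\la_2$ through $f$ is a holomorphic disc parametrized by
$\la_1\in\mathbb D$. All such discs lie in the cubic connectedness locus, which
is compact. By Cauchy's estimate, we can choose $r$, independently of $f$ and of
the leaves, so that the part $|\la_1|<r$ of the disc stays in $V$.

On this part $W$ is a holomorphic function of $\tau$. It omits $0$ and $1$,
because $c_2$ is attracted to a cycle on the disc and lands on a repelling cycle
on the leaves. Apply the Schwarz--Pick lemma, with the standard lower bound for
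the hyperbolic metric of $\mathbb C\setminus\{0,1\}$ \cite[Chapter~1]{Ah}. The
slope of the level curve at $f$ then satisfies
\begin{equation}\label{eq:slope}
\Bigl|\frac{dW}{d\tau}\Bigr|\le C\,W(1-W)\log\frac{e}{W(1-W)},
\end{equation}
where $C$ depends only on $r$. In particular, $C$ does not depend on the period
of the second cycle.

Choose $0<\kappa<\min\{1/(4C),r/\pi\}$ and join the two leaves by the curve
\[
W=\frac1{1+e^{-h}},\qquad h=\tan(\tau/\kappa),\qquad|\tau|<\pi\kappa/2.
\]
It has contact of infinite order with the leaves at its ends, and its slope is
$W(1-W)(1+h^2)/\kappa$. On this curve the logarithm in \eqref{eq:slope} is at
most $3+|h|\le4(1+h^2)$. So the curve is strictly steeper than every level curve
of $\la_2$ that it meets. Lemma~\ref{lem:sign} gives
$\partial\la_2/\partial W<0$ at fixed $\tau$. Hence $\la_2$ decreases along the
curve, as does $\la_1=-\tau$. With Lemma~\ref{lem:leaf}, this gives (3).

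The number $\kappa$ does not depend on the leaves. As their indices grow, the
joined curve therefore tends to $\Gamma_2$ in the $C^\infty$ topology. Thus it
is a graph over $u_1$, along which $\tau$ increases, and (1) and (2) hold.
Property (4) holds at $\tau=0$.
\end{proof}

It remains to pass from multipliers to the persistence of orbits.

\begin{lemma}\label{lem:persist}
Let $(f_t)$ be a continuous family in $\PP$ over a compact interval. Suppose
that the multiplier of every attracting cycle decreases. Suppose also that, for
each $q$, the polynomial $f_t^q(x)-x$ has a multiple root for only finitely many
$t$. Then no orbit is annihilated.
\end{lemma}

\begin{proof}
Follow a branch $x(t)$ of points of least period $q$ up to a parameter $t_*$ at
which its limit $x_*$ is a multiple root of $f_{t_*}^q(x)-x$. By hypothesis, no
attracting cycle has multiplier tending to $1$ as $t\uparrow t_*$.

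Suppose that $x_*$ has least period smaller than $q$. Then it has period $q/2$
and multiplier $-1$. For $t$ slightly below $t_*$, two points of the orbit of
$x(t)$ lie near $x_*$, with a point of period $q/2$ between them. Maps in $\PP$
have negative Schwarzian derivative. By the minimum principle \cite{MS},
$(f_t^q)'$ cannot exceed $1$ at both outer points. So $x(t)$ is attracting and
its multiplier tends to $1$, which is impossible.

Hence $x_*$ has least period $q$. If $f_t^q$ had more than one fixed point near
$x_*$ for $t$ slightly below $t_*$, then one of two adjacent such points would
be attracting. Its multiplier would tend to $1$, which is again impossible. So
there is exactly one, and it is simple. It follows that $f_t^q(x)-x$ has
opposite signs at the ends of any small interval about $x_*$, for all $t$ close
enough to $t_*$. The branch can therefore be continued past $t_*$. There are
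only finitely many such parameters to pass.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a small $\zeta>0$ such that $L_1(\zeta)$ is a preimage of $c_1$, and
continue it in $f$. Solving $u_1=\zeta\nu_1^{-j}$ on $\Gamma_2$ for large $j$
gives points $s_1>s_2>\dots$ tending to $0$ at which $c_1$ is periodic. Surround
them by disjoint closed intervals $T_n$.

Choose $j_0<j_1<\dots$, and let $\Phi=\varphi^+_{j_n}$ between $T_{n+1}$ and
$T_n$. On $T_n$, join $\varphi^+_{j_n}$ to $\varphi^+_{j_{n-1}}$ by
Proposition~\ref{prop:join}. This is possible if each $j_{n-1}$ is large enough
in terms of $T_n$ and $n$. Carry out the same construction for $u_1<0$ with the
leaves $\varphi_j^-$, which increase towards $\Gamma_2$, and put $\Phi(0)=0$.
Every derivative of $\Phi$ tends to $0$ at the origin, so $\Phi$ is $C^\infty$.
For $|t|\le t_0$, with $t_0$ small, let $f_t$ be the map with coordinates
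$(t,\Phi(t))$.

Multipliers of attracting cycles decrease along this curve, by
Lemma~\ref{lem:leaf} and Proposition~\ref{prop:join}. Consider the discriminant
of $f^q(x)-x$. It is non-zero at $f_0$ and at the ends of every leaf, so its
zeros on a leaf have finite order. On a joining arc it is analytic, and at each
end it has the same Taylor series as on the adjacent leaf. It thus has only
finitely many zeros along the curve. By Lemma~\ref{lem:persist}, no orbit is
annihilated.

At $t=0$ neither critical point is mapped to a critical point. In each $T_n$
there is a parameter at which $c_1$ is periodic, so $c_1$ is active. Choose
$\zeta'\in(\xi^+/\nu_2,\xi^+)$ such that $L_2(\zeta')$ is a preimage of $c_2$,
and continue it in $f$. For large $n$ the curve meets
$u_2=\zeta'\nu_2^{-j_{n-1}}$ over $T_n$, and there $c_2$ is periodic. So $c_2$ is
active too.

Finally, suppose that an analytic function vanishes on the curve near $0$. It
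then vanishes on open subarcs of infinitely many leaves, and hence on those
leaves over a fixed interval. These leaves accumulate on $\Gamma_2$, so the
function is identically zero.
\end{proof}

\section{Impossibility of a counterexample with finite contact}
\label{sec:finite}

We shall find parameters at which $c_1$ is mapped to $c_2$. Near them a high
iterate has the dimple described in \cite{DGK}. The difficulty is to bring the
orbit back to $c_1$ when no further parameter is available to adjust.

Let $(f_t)$ be as in Theorem~\ref{thm:finite}, so that
\[
u_i(t)=A_it^{k_i}+O(t^{k_i+1}),\qquad A_i\ne0.
\]
Label the critical points so that $k_1\ge k_2$. Choose small numbers $\zeta$ and
$\xi$, with the signs of $A_1$ and $A_2$ respectively, such that for $f_0$
the point $L_1(\zeta)$ is a preimage of $c_2$ and $L_2(\xi)$ is regular
preperiodic. Continue $\zeta$ in $f$.

For large $n$, the equation $\nu_1^nu_1=\zeta$ has a solution $t_n>0$ with
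$A_1t_n^{k_1}\nu_1(f_0)^n\to\zeta(f_0)$. By \eqref{eq:lin},
$f_{t_n}^N(c_1)=c_2$, where $N-nP$ is constant. Put
\[
\e=|u_2(t_n)|,\qquad \e'=|u_1(t_n)|=O(\e).
\]
Then $\log\e=\mathrm{const}-n(k_2/k_1)\log\nu_1(f_0)+o(1)$. By non-resonance, we
may pass to a subsequence on which, for suitable integers $m=O(n)$,
\begin{equation}\label{eq:xi}
\nu_2(f_{t_n})^m\,u_2(t_n)\longrightarrow\xi.
\end{equation}

Write $t=t_n(1+\si)$. We only use $\si=O(\e)$. In this range, $u_i$ and
$\partial_\si u_i$ are $O(\e)$. The $\si$-derivative of any fixed analytic
function of $f$ is $O(t_n)$, and $t_n\log(1/\e)\to0$.

The proof of the next lemma uses the familiar binding argument for maps close
to a Misiurewicz map; compare \cite[Section~V.6]{MS}.

\begin{lemma}\label{lem:branch}
For every $R\ge1$ there is a $K$ such that the following holds for large $n$. Let
$J\subset I(f_{t_n})$ be an interval of length $K\e$. Then there are an integer
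$q$ and a $C^1$ function $E(\si,X)$ on $|\si|,|X|\le R\e$ such that $f_t^q$ sends
$E(\si,X)$ to the point near $c_1$ with $X_1=X$, and
\[
E(0,0)\in J,\qquad|\partial_\si E|\le K,\qquad0<|\partial_XE|\le K.
\]
\end{lemma}

\begin{proof}
Let $U_\rho=\{|X_1|<\rho\}\cup\{|X_2|<\rho\}$. We use the following expansion
estimate \cite[Section~III.6]{MS}. There are $c\in(0,1)$, $\Lambda>1$ and
$\rho_0>0$ such that, for each small $\rho$ and all $f$ close enough to $f_0$,
an orbit segment $x,\dots,f^{k-1}(x)$ in $I\setminus U_{\rho/2}$ satisfies
\begin{equation}\label{eq:mane}
|(f^k)'(x)|\ge c_\rho\Lambda^k,\qquad\text{and}\qquad
|(f^k)'(x)|\ge c\Lambda^k\ \text{ if }f^k(x)\in U_{\rho_0},
\end{equation}
where $c_\rho>0$. Below, $M$ is a large number, and $C$ denotes constants that
do not depend on $\rho$, $M$ or $n$.

We allow two kinds of step. An {\em ordinary step} is $G=f_t$, applied outside
$U_{\rho/2}$. A {\em critical step} of size $d\in[M\e,\rho]$ is
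\[
G=f_t^{1+l+hP}=L_i\bigl(\nu_i^h(u_i-X_i^2)\bigr),
\qquad\text{applied where }d/2\le|X_i|\le3d.
\]
Here $h=O(\log(1/\e))$ is the largest integer with
$\nu_i(f_{t_n})^h(d^2+\e)\le r_0$. The constant $r_0$ is so small that the
argument of $L_i$ stays in a fixed interval on which $L_i'$ is bounded away from
zero. Differentiating, we find that a critical step satisfies
\[
|G'|\ge\frac{d}{C(d^2+\e)}\ge\frac{\min\{M,1/\rho\}}{2C},
\qquad |\partial_\si G|\le C(1+|G'|).
\]
Fix $\rho$ small and take $M\ge1/\rho$. Critical steps then expand by a factor as
large as we wish, and in particular by at least $\Lambda/c$. By \eqref{eq:mane},
any $k$ consecutive steps have total derivative at least $c_\rho\Lambda^k$. For
large $n$, every step also satisfies $|\partial_\si G|\le C|G'|$.

Now put $\si=0$ and iterate $J$ as follows, for as long as its length is below a
small $\eta=\eta(\rho)$. If the current interval misses $U_\rho$, apply an
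ordinary step. Otherwise it lies in $U_{2\rho}$; let $2d$ be the maximum of
$|X_i|$ on it. Keep a subinterval on which $d\le|X_i|\le2d$ and whose
$X_i$-length is at least a quarter of the whole, and apply the critical step of
size $d$.

At the first visit to $U_\rho$ the length is at least $cK\e$, and it at least
doubles from each visit to the next. So if $K\ge CM$, we always have $d\ge M\e$,
as required. Lengths also grow exponentially during a long run of ordinary
steps. The process therefore ends with an interval of length at least $\eta$.

That interval contains the continuation of one of a fixed finite set of
preimages of $c_1$ under $f_0$. These preimages meet no critical point before
they reach $c_1$. Adding this last passage as a final step, we get an orbit
\[
x_0\in J,\qquad x_{k+1}=G_k(x_k),
\]
that ends at $c_1$.

Let $\si$ and the endpoint $X$ vary, and continue this orbit backwards. As long
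as each $x_k$ stays in the domain of its step, the recursion
\[
\partial_\si x_k=\frac{\partial_\si x_{k+1}-\partial_\si G_k}{G_k'}
\]
and the exponential expansion give
$|\partial_\si x_k|+|\partial_Xx_k|\le K_1$. Here $K_1$ depends on $\rho$ but
not on $M$. So the $x_k$ move by at most $2K_1R\e$. If $M\ge CK_1R$ and $n$ is
large, they never reach the boundaries of these domains, and the continuation
exists on the whole square. Take $E=x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Rescale by
\[
\si=\frac{\e s}{k_2\operatorname{sgn}A_2},\qquad X_1=\sqrt{\e\e'}\,x,\qquad
z_2=u_2(t_n)+\e^2Y.
\]
Then $(u_2(t)-u_2(t_n))/\e^2\to s$. By \eqref{eq:lin}, after choosing the sign of
$X_2$, we have $X_2(f_t^N)/\e\to\beta s-\gamma x^2$, with $\beta\ne0$ and
$\gamma>0$. Since $z_2\circ f=u_2-X_2^2$, the map $f_t^{N+1}$ tends in these
coordinates to $Y=s-(\beta s-\gamma x^2)^2$. After multiplying $s$, $x$ and $Y$
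by positive constants, we may write this as
\begin{equation}\label{eq:model}
Y_n(s,x)\longrightarrow s-(s\pm x^2)^2 .
\end{equation}
The convergence is uniform on $|s|,|x|\le2$, together with the $x$-derivative.
Choose $R$ so that this square lies within $|\si|,|X_1|\le R\e$, and take $K$
from Lemma~\ref{lem:branch}.

For fixed $j$, the map $f_t^{l+mP+j}$ sends the point with coordinate $Y$ to
$\Theta(s,Y)=f_t^j(L_2(\nu_2^mz_2))$. By \eqref{eq:xi}, and since $mt_n\to0$,
\[
\partial_Y\Theta=(D_j+o(1))\,\e,\qquad\partial_s\Theta=o(\e),
\]
where $D_j$ is a fixed non-zero multiple of $(f_0^j\circ L_2)'(\xi)$. As
$L_2(\xi)$ is regular preperiodic, $|D_j|\to\infty$.

Let $\delta>0$ be small. Apply Lemma~\ref{lem:branch} to the interval centred at
$\Theta(0,\frac3{16})$, and pull $E$ back by $\Theta$. If first $j$ and then $n$
are large, we obtain a function $y(s,x)$ on $|s|,|x|\le2$ with
\[
|y-\tfrac3{16}|<\delta,\qquad0<|\partial_xy|<\delta.
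\]
It is an inverse branch of an iterate of $f_t$, leading from the coordinate $x$
to the coordinate $Y$. Thus the solutions of
\begin{equation}\label{eq:fix}
Y_n(s,x)=y(s,x)
\end{equation}
are fixed points of one iterate of $f_t$, with multiplier
$\partial_xY_n/\partial_xy$. Near a solution, every fixed point of this iterate
solves \eqref{eq:fix}. So a continuation of a solution remains a solution while
$|x|<2$. For small $\delta$ and large $n$, each simple root of
$s-(s\pm x^2)^2=\frac3{16}$ used below gives a repelling solution.

Suppose that the sign in \eqref{eq:model} is $+$. There is a simple root at
$s=\frac12$. The limit function is non-positive when $s=0$, when $s=1$, and when
$|x|=2$ with $0\le s\le1$. So the corresponding periodic point can be continued
neither to $s=0$ nor to $s=1$.

Suppose that the sign is $-$, and consider the region $|x|\le\sqrt s$,
$\frac15\le s\le\frac45$. On the sides $|x|=\sqrt s$ the limit function equals
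$s\ge\frac15$. At $s=\frac12$ it is at least $\frac14$ throughout the region. So
\eqref{eq:fix} has no solutions in either place. At $s=\frac15$ and at
$s=\frac45$ the value at $x=0$ is $\frac4{25}<\frac3{16}$, so there is a simple
root in $(0,\sqrt s)$. Neither of the two corresponding periodic points can be
continued to $s=\frac12$.

In both cases one orbit is created and one is annihilated near $t_n$. Since
$t_n\to0$, the family is antimonotone at $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If both critical points are active, then neither $u_i(t)$ vanishes identically,
and Theorem~\ref{thm:finite} applies.

Suppose instead that $c_2$, say, is not active. Then $u_2(t)\equiv0$. Otherwise
the curve would cross $u_2=\zeta'\nu_2^{-j}$ for all large $j$, where
$L_2(\zeta')$ is a preimage of $c_2$ on the appropriate side of $p_2$. So the
family runs along $\Gamma_2$. By Lemmas~\ref{lem:leaf} and~\ref{lem:persist},
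either no orbit is annihilated or none is created, according to its direction.
\end{proof}

\section{Density of non-resonant maps}\label{sec:dense}

\begin{lemma}\label{lem:adic}
Let $f$ be admissible, and let $P_i$ be the least period of the cycle on which
$c_i$ lands. Let $\operatorname{val}$ be a valuation on $\overline{\mathbb Q}$
with $\operatorname{val}3=1$. Then $P_i<\operatorname{val}\mu_i\le P_i+1$.
\end{lemma}

\begin{proof}
Conjugate $f$ over $\mathbb C$ to $z^3-3a^2z+b$. Since $f$ is postcritically
finite, $a$ and $b$ are algebraic and 3-adically integral \cite{Ep}. Hence so
are all preperiodic points. Call $z$ and $w$ congruent if
$\operatorname{val}(z-w)>0$. The identity
\[
f(z)-f(w)=(z-w)\bigl((z-w)^2+3(zw-a^2)\bigr)
\]
shows that $f$ keeps incongruent integral points incongruent, and brings
distinct congruent points strictly closer together.

It follows that distinct periodic points are incongruent. Also, $c_i$ is
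congruent to the periodic point $w_i$ for which $f^k(c_i)=f^k(w_i)$ when $k$ is
large. The two cycles are distinct, and $f'(z)=3(z-c_1)(z-c_2)$. Therefore
$\operatorname{val}\mu_i=P_i+d$, where $d=\operatorname{val}(w_i-c_i)>0$.

Suppose that $d>1$, and put $e_k=f^k(c_i)-f^k(w_i)$. The points $c_1$ and
$c_2=-c_1$ are incongruent, so $c_i$ is a unit. Thus
$e_1=-(w_i-c_i)^2(w_i+2c_i)$ has valuation $2d+1$. With $w=f^k(w_i)$,
\[
e_{k+1}=e_k\bigl(f'(w)+3we_k+e_k^2\bigr),\qquad
1\le\operatorname{val}f'(w)\le1+d.
\]
By induction, every $e_k$ is non-zero and has valuation at least $2d+1$. This
contradicts the choice of $w_i$.
\end{proof}

\begin{prop}
Every admissible map is a limit of non-resonant admissible maps.
\end{prop}

\begin{proof}
For a cycle $O$ of period $q$ and multiplier $\mu$, put
$\chi(O)=\frac1q\log|\mu|$. Suppose that the critical points of a resonant map
land on $O_1$ and $O_2$. A multiplicative relation between $\mu_1$ and $\mu_2$
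gives $\log|\mu_1|/\log|\mu_2|=\operatorname{val}\mu_1/\operatorname{val}\mu_2$.
By Lemma~\ref{lem:adic},
\begin{equation}\label{eq:ratio}
(1+1/P_2)^{-1}\le\chi(O_1)/\chi(O_2)\le1+1/P_1.
\end{equation}

Let $O$ and $O'$ be distinct cycles of $f_0$ in $\operatorname{int}A$, disjoint
from the critical orbits. We claim that the analytic function
$\chi(O)-\chi(O')$ does not vanish identically near $f_0$. Otherwise a power of
one multiplier equals a power of the other on the irreducible algebraic surface
of complex cubics with a marked point of each cycle. This surface is finite over
the $(a,b)$-plane.

The first multiplier vanishes somewhere on the surface. If it did not, its norm
would be a polynomial without zeros, and hence constant; but all multipliers
tend to infinity when $a=0$ and $b\to\infty$. So both cycles are superattracting
along a curve. They remain distinct there, because a simple periodic point has a
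unique continuation. This is impossible, since by (Q2) maps with two
superattracting cycles are isolated. The claim follows.

Form the leaves of $c_1$ and $c_2$ as in \eqref{eq:leaf}, using preimages of $O$
and $O'$ respectively. An analytic function that vanishes at all their
intersections near $f_0$ vanishes on infinitely many leaves, and so vanishes
identically. Hence there is an intersection $g$, arbitrarily close to $f_0$, at
which $\chi(O)\ne\chi(O')$.

Under $f_0$, each of $O$ and $O'$ has a homoclinic orbit that avoids the
critical points. This gives cycles $O_k$ and $O'_k$, with periods tending to
infinity, that spend all but a bounded number of iterates near $O$ and $O'$.
They lie in hyperbolic sets that persist on a fixed neighbourhood of $f_0$.
Uniformly on this neighbourhood, $\chi(O_k)\to\chi(O)$ and
$\chi(O_k')\to\chi(O')$, and suitable points of $O_k,O_k'$ tend to the chosen
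points of $O,O'$. The two leaves cross transversally at $g$. So there are maps
$g_k\to g$ whose critical points land on $O_k$ and $O_k'$. For large $k$,
\eqref{eq:ratio} fails for $g_k$.

It remains to check that $g_k$ is admissible. Every interval in $I(g_k)$
eventually covers a critical point. It then covers one side of a point of $O_k$
or $O_k'$, and then, by hyperbolicity, an interval of definite length. If $g$ is
close enough to $f_0$, this last interval contains preimages of both critical
points. By \cite{Mis}, $g_k$ has a transitive cycle of intervals with endpoints
on the critical orbits. Its interior contains preimages of both critical
points, and so contains the critical points themselves.
\end{proof}

\section{Final remarks and an open problem}

\begin{rmk}
The curve in Theorem~\ref{thm:main} can be taken arbitrarily $C^\infty$-close to
$\Gamma_2$. So can the analytic curves $u_2=\delta u_1^k$ with $\delta\ne0$. If
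$f_0$ is non-resonant, all of the latter are antimonotone. Hence no finite jet
of the curve in Theorem~\ref{thm:main} decides whether a family is antimonotone.
\end{rmk}

\begin{rmk}
Non-resonance was used only to obtain \eqref{eq:xi}. Without it, the proof of
Theorem~\ref{thm:finite} still works whenever, for some choice of $\zeta$, some
limit $\xi$ in \eqref{eq:xi} has $(f_0^j\circ L_2)'(\xi)$ unbounded in $j$. For
the odd cubic family this condition fails, since there $c_2$ is mapped to $c_1$
whenever $c_1$ is mapped to $c_2$.
\end{rmk}

\medskip\noindent
{\bf Open problem.} Theorem~\ref{thm:main} settles the conjecture for smooth
families in the negative. For real-analytic families we have proved it only at
non-resonant admissible maps. Is a real-analytic family antimonotone at every
parameter where two independent critical points lie inside a chaotic attractor?
The resonant case and the case of infinite critical orbits are not covered here.

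\end{document}
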